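# Strictly minimal semitoric systems via slopes and concavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Floch and Palmer classified the strictly minimal marked semitoric polygons and realised each of them in a semitoric family. We give short proofs of both results, and of their theorem on a family of systems on $\mathbb{CP}^2$. The classification follows from one identity between slopes. The constructions reduce to concavity in one variable. They also give explicit systems for all values of the height invariant, which had been left open.

## 1. Results

Manifolds are compact, connected and four-dimensional. An integrable system $F=(J,H)$ is *semitoric* if $J$ generates an effective circle action and every singular point is elliptic (of rank 0 or 1) or focus-focus. It is *of toric type* if, in addition, it has no focus-focus point. In a *hypersemitoric* system, all non-degenerate and parabolic singularities are allowed.

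Following [LP], a smooth family $(J,H_t)_{0\le t\le1}$ of integrable systems is:

- a *semitoric family* if it is semitoric for all but finitely many $t$;
- a *half-semitoric transition family*, with point $p$ and times $t^-<t^+$, if $p$ is focus-focus for $t\in(t^-,t^+)$ and elliptic-elliptic for $t\notin[t^-,t^+]$, no other point is degenerate at $t^\pm$, and the system is semitoric for $t<t^+$, $t\ne t^-$;
- a *semitoric transition family* if, moreover, it is semitoric for $t>t^+$, and on its $J$-level $p$ is the minimum of one of $H_0,H_1$ and the maximum of the other.

The polygons of [LP] are the regions $0\le Y\le\rho(X)$ in the table. Here $X=J-\min J$, all cuts point upwards, and the marks have arbitrary heights in $(0,\rho)$.

| Type | $\rho(X)$ | Marks over | Parameters |
|---|---|---|---|
| (1) | $\frac12\min(X,2\alpha-X)$ | $\alpha$ | $\alpha>0$ |
| (2) | $\min(X,\beta)-(X-\alpha-\beta)_+$ | $\beta,\ \alpha+\beta$ | $\beta>0,\ \alpha\ge0$ |
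| (3) | $\min(X,\beta)-\frac1k(X-\alpha-\beta)_+$ | $\beta$ | $\beta>0,\ \alpha>-\beta,\ k\in\mathbb Z_{\ge1}$ |

The subtypes a, b, c correspond to $\alpha>0$, $\alpha=0$, $\alpha<0$. The integer $n$ of [LP] is $k+1$. The *reflections* are $J\mapsto-J$, $H\mapsto-H$ and their composite.

**Theorem A.** *A semitoric system with a focus-focus point is strictly minimal (admits no toric or semitoric type blowdown) if and only if, up to reflection, its marked polygon has type (1), type (2), or type (3) with $k\ne2$.*

**Theorem B.** *On $\mathbb{CP}^2=\{|z|^2=2\alpha\}/S^1$ let $J=\frac12(|z_1|^2-|z_2|^2)$ and $S=\frac12(|z_1|^2+|z_2|^2)$. For $0<\gamma<\frac1{4\alpha}$ and $\delta>\frac1{2\gamma\alpha}$ put*
$$H_t=(2t-1)\tfrac{|z_3|^2}2-2\gamma t\big(\operatorname{Re}(z_1z_2\bar z_3^2)-\delta S^2\big)-2\gamma\delta t\alpha^2,\qquad t^\pm=\frac1{2(1\mp2\gamma\alpha)},$$
*and $p=[0:0:1]$. Then $F_t=(J,H_t)$ is:*

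- *of toric type for $0\le t<t^-$;*
- *semitoric of type (1), with focus-focus point $p$, for $t^-<t<t^+$;*
- *hypersemitoric with one triangular flap, whose elliptic corner is $F_t(p)$, for $t^+<t\le1$.*

*Every height in $(0,\alpha/2)$ occurs for some $\gamma,\delta,t$.*

**Theorem C.** *Every marked polygon of type (1), (2) or (3), and every reflection of one, occurs at $t=\frac12$ in an explicit half-semitoric transition family on $\mathbb{CP}^2$ or a Hirzebruch surface. For types (2a), (2b) and (3a) this can be a semitoric transition family. In particular, each of these polygons occurs at $t=\frac12$ in a semitoric family.*

As in [LP], "explicit" means given by a formula with finitely many parameters. The parameters giving a prescribed height are found by continuity.

### Previous work and what is new

Theorems A and B are Theorems 1.1 and 1.5 of [LP]. Theorem C contains their Theorem 1.11 and the existence statement of their Theorem 1.8. The proofs in [LP] are the only ones I know; see also the survey [P].

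- Their proof of Theorem A uses the classification of minimal helices in [KPP], obtained by a word calculus in the universal cover of $\mathrm{SL}_2(\mathbb R)$, and then enumerates polygons case by case. We replace both steps by identity (1).
- They find the flap by counting roots, eliminating variables and continuing in $t$. We write the critical curve as the graph of a log-concave function.
- Their realisation theorem uses earlier examples [SZ, HP, LP0] and a theory of blowups and blowdowns of families. We use neither, so their intermediate Theorem 1.10 is not needed.

Explicit systems with all heights were known for type (1) [CDEW, LP], and for type (2) and type (3) with $k=1$ [SZ, HP, LP0]. For $k\ge2$ they are asked for at the end of [LP]. Theorem C supplies them.

Theorem 1.8 of [LP] also names particular Hamiltonians of type (3), subject to a lower bound on a parameter $\delta$. That bound is too small for large $k$, as Section 8 shows. Proposition 2 proves the assertion for the same Hamiltonians with a corrected bound, which I do not claim is optimal.

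Identity (1) is the Duistermaat–Heckman formula of [K, V], and arguing with weights along a chain of spheres goes back to [K]. The monomial $W$, the family (5) and the test in Lemma 1(c) come from [LP0, LP]. The systems of Section 7 are essentially those of [HP]. All the properties of these systems that we need are proved below.

## 2. Proof of Theorem A

We use the standard dictionary between a system and its polygon with upward cuts [V, HSS, PV, PPT].

**(P1)** The polygon is defined up to translation and integral vertical shear. Its vertical slice over $X$ has length $\rho(X)$, the area of the reduced space divided by $2\pi$. The height of the mark of a focus-focus point $p$ is the area of $\{H<H(p)\}$ in its reduced space, divided by $2\pi$.

**(P2)** The bottom and top boundaries correspond to the minima and maxima of $H$ on the levels of $J$. The images of the elliptic-elliptic points, called *corners*, cut the boundary into *sides*. The *weight* of a non-vertical side is the denominator of its slopes. It equals the order of the circle stabiliser along that side. At a corner between sides of weights $a,a'$, the slopes differ by $1/(aa')$. In addition, each mark lowers the slope of the top boundary by $1$ as one passes over it.

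**(P3)** A toric type blowdown exists exactly when the primitive inward normal of some side is the sum of those of its two neighbours, read in a common affine chart [KPP, §4]. This is the usual toric criterion, applied near that side.

A semitoric type blowdown is defined on polygons and requires a vertical side. If that side is on the left, one erases a mark over $X_0$ and adds $(X_0-X)_+$ to the top boundary. This preserves the vertex conditions, and every polygon satisfying them comes from a system [PV, PPT]. So such a blowdown exists exactly when there is a vertical side, and we may assume there is none.

Let the weights from left to right be $a_1,\dots,a_d$ on the top and $b_1,\dots,b_{d'}$ on the bottom. Let $\nu\ge1$ be the number of marks. The slope of $\rho$ starts at $1/(a_1b_1)$ and ends at $-1/(a_db_{d'})$. Adding up its drops gives
$$\nu+\sum_{i<d}\frac1{a_ia_{i+1}}+\sum_{i<d'}\frac1{b_ib_{i+1}}=\frac1{a_1b_1}+\frac1{a_db_{d'}}.\tag{1}$$

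Adjacent normals form positive bases of $\mathbb Z^2$, so three consecutive normals satisfy $v_-+v_+=e\,v$ with $e\in\mathbb Z$. Their second coordinates are $-a_i$ on the top and $b_i$ on the bottom, in every chart. Thus $e$ is the sum of the two neighbouring signed weights divided by the side's own signed weight. By (P3), strict minimality means that $e\ne1$ for every side. Assume this holds.

*Case $\nu\ge2$.* The right side of (1) is at most $2$. Hence $\nu=2$, $d=d'=1$ and $a_1=b_1=1$.

*Case $\nu=1$, with $a_1b_1\ge2$ and $a_db_{d'}\ge2$.* Now (1) gives $d=d'=1$ and $a_1b_1=2$. After a reflection, $a_1=2$ and $b_1=1$.

*The remaining case.* After a reflection, $\nu=a_1=b_1=1$. The two sums in (1) then total $1/(a_db_{d'})>0$, so after another reflection $d\ge2$. For $1<i<d$, the integer $e=(a_{i-1}+a_{i+1})/a_i$ is positive, hence at least $2$. The sequence $(a_i)$ is therefore convex. Since $a_2\ge a_1$, it is nondecreasing. The first term of the first sum thus satisfies
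$$\frac1{a_2}\ge\frac1{a_db_{d'}},$$
and there can be no other term. So $d=2$ and $d'=1$. Put $k=a_2$.

In each case the bottom is one side of weight $1$, which we shear to be horizontal. By (P2), the top is then the graph of the function $\rho$ of type (2), (1) or (3), respectively.

Conversely, these polygons have no vertical side. Their values of $e$ are $(-2,-2)$, $(-1,-4)$ and $(k-1,0,-k-1)$. The value $1$ occurs only in type (3) with $k=2$. ∎

## 3. Reduction to one variable

Let $P=\{\ell_i\ge0\}$ be one of the following Delzant polygons, where $\ell_1=x$ and $\ell_2=y$.

- The **triangle**: $\ell_3=\alpha-x-y$. Put $k=2$ and $W=z_1z_2\bar z_3^2$.
- The **trapezoid**: $\ell_3=A-x-(k-1)y$ and $\ell_4=\beta-y$, with $A=k\beta+\alpha$. Put $W=z_1z_2\bar z_3^k\bar z_4$.

Delzant's construction, with $|z_i|^2=2\ell_i$, gives $\mathbb{CP}^2$ or the $(k-1)$-st Hirzebruch surface. The monomial $W$ descends to it and is invariant under the circle generated by $J=x-y$.

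The level sets of $J$ in $P$ are called *segments*. A prime denotes the derivative $\partial_x+\partial_y$ along them. For smooth functions $g$ and $m>0$ on $P$, consider
$$H=g+m\operatorname{Re}W=g+f\cos\theta,\qquad f=m|W|,\quad\theta=\arg W.\tag{2}$$
The reduced spaces have area form $dy\wedge d\theta$. The system $(J,H)$ is integrable, because $\partial_\theta H\ne0$ almost everywhere.

Let $p=(0,0)$, let $E$ be the closed edge $\ell_3=0$, and in the trapezoid let $q$ be the vertex $\ell_3=\ell_4=0$. The *special points* are $p$, $q$ and, when $k\ge2$, all points of $E$. At a special point the smooth function $f^2$ vanishes to second order, and we put $|f'|=\sqrt{(f^2)''/2}$. This is the absolute one-sided slope of $f$ whenever the segment has positive length.

**Lemma 1.** *Let $H$ be as in (2).*

**(a)** *Over the interior of $P$, the singular orbits are the zeros of $(g+f)'$ with $\theta=0$ and the zeros of $(g-f)'$ with $\theta=\pi$. They are elliptic if $(g+f)''<0$, respectively $(g-f)''>0$. The opposite strict inequalities give hyperbolic orbits.*

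**(b)** *Over a non-special boundary point, the system is regular or elliptic. Over a special point, it is elliptic if $|g'|>|f'|$.*

**(c)** *The point $p$ is focus-focus if $|g'|<|f'|$ and degenerate if $|g'|=|f'|$. The same holds for $q$ when $k=1$.*

**(d)** *Suppose the system is semitoric, $p$ is focus-focus, and $g'>|f'|$ at all special points that are not focus-focus. Then its polygon has type (1) for the triangle. For the trapezoid it has type (3), or type (2) if $k=1$, $\alpha\geq 0$ and $q$ is focus-focus.*

*Proof.* Part (a) holds because the Hessian in $(y,\theta)$ is $\operatorname{diag}((g\pm f)'',\mp f)$.

Near a vertex $\ell_i=\ell_l=0$ and along its two open edges, we may take the other $z$'s positive. Then $(z_i,z_l)$ is a Darboux chart. There are four cases.

*An open edge $\ell_i=0$.* Use the circle to make $z_l>0$. Then $z_i$ is a coordinate transverse to the orbit inside the level of $J$. If $|\ell_i'|=1$, then $H$ has a nonzero linear term, so the point is regular. Otherwise $i=3$ and $k\ge2$. There is then no linear term, and the quadratic part is
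$$\tfrac1{2k}\big(-g'|z_3|^2+|f'|\operatorname{Re}z_3^2\big).$$
It is definite if $|g'|>|f'|$.

*An endpoint of $E$, with $k\ge2$.* Here $W$ vanishes to order at least three. If $g'\ne0$, the Hessians of $J$ and $H$ span the same space as $|z_i|^2$ and $|z_l|^2$. So the point is elliptic.

*A non-special vertex.* Here $J=\pm\frac12(|z_i|^2+|z_l|^2)+\text{const}$. The quadratic part of $H$ is a Hermitian form with nonzero off-diagonal entry, so its eigenvalues are distinct. A unitary diagonalisation shows that the point is elliptic.

*The vertex $p$.* Modulo $J$, the quadratic part of $H$ is
$$Q=\tfrac14g'(|z_1|^2+|z_2|^2)+\tfrac12|f'|\operatorname{Re}(z_1z_2).$$
In the variables $(z_1,\bar z_2)$, the Hamiltonian vector field of $Q+\xi J$ has matrix
$$i\xi I+\frac i2\begin{pmatrix}g'&|f'|\\-|f'|&-g'\end{pmatrix}.$$
Its eigenvalues on $\mathbb R^4$ are $\pm i\xi\pm\frac12\sqrt{|f'|^2-g'^2}$, which gives the three types. The vertex $q$ for $k=1$ is symmetric. This proves (b) and (c).

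For (d), note that the non-free orbits in a non-extremal level of $J$ lie over special points. None of them minimises $H$ on its level: each is either focus-focus, or the upper end of a segment with $g'>0$ there. By (P2), the bottom of the polygon is a single side of weight $1$. By (P1), the polygon is $0\le Y\le\rho(X)$, where $\rho(X)$ is the range of $y$ on the corresponding segment. These are the functions in the table. ∎

By (P1), the height of $p$ is
$$h=\tfrac1{2\pi}\operatorname{area}\{(y,\theta):g+f\cos\theta<g(p)\},\tag{3}$$
computed on the segment through $p$; likewise for $q$. Since $f>0$ inside the segment, equality holds only on a null set. So (3) is continuous in the parameters, including at degenerate times.

### The basic inequality and the basic family

Write $|W|=c\,rb$, where $r=\sqrt{xy}$ and
$$b=\ell_3/\alpha,\quad c=4\alpha\qquad\text{(triangle)},$$
$$b=(\ell_4/\beta)^{1/2}(\ell_3/A)^{k/2},\quad c=2^{(k+3)/2}\beta^{1/2}A^{k/2}\qquad\text{(trapezoid)}.$$
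Unless stated otherwise, $f=rb$, so $|f'(p)|=1$. In the interior of $P$ we have $r'=(x+y)/(2r)\ge1$, $r''\le0$ and $b'<0$. Hence
$$f''\le2r'b'+rb''.\tag{4}$$
In particular, $f''<0$ wherever $b''\le0$.

Put $\kappa=\max(k,2)$ and $S=x+(\kappa-1)y$, so that $S\ge2r$ and $S'=\kappa$. For $0<\gamma<\kappa/(2c)$ and $\delta>0$, let
$$H_t=(1-2t)S+2\gamma t(\operatorname{Re}W+\delta S^2).\tag{5}$$
At $t=0$ this system is of toric type. For $t>0$, the function $H_t/(2\gamma ct)$ has the form (2), with
$$g'=\lambda S-s,\qquad\lambda=\frac{2\kappa\delta}c,\qquad s=\frac{\kappa(2t-1)}{2\gamma ct}.$$
The parameter $s$ increases with $t$, and equals $\pm1$ at
$$t^\pm=\frac1{2(1\mp\gamma c/\kappa)}\in(0,1).$$
By Lemma 1, $p$ is focus-focus for $|s|<1$ and elliptic for $|s|>1$. At $s=-1$ we have $g-g(p)\ge y\ge f$ on the segment through $p$, so $h=0$.

## 4. Proof of Theorem B

Up to an additive constant and the symplectomorphism $z_1\mapsto-z_1$, the family is (5) on the triangle. Rescale so that $\alpha=1$. Then
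$$f=r(1-S),\qquad g=\tfrac\delta4S^2-\tfrac s2S.$$
The hypotheses give $\delta>2$ and $s<\delta/2$, hence $\delta-s>1$.

On $E$ we have $g'=\delta-s>1\ge2r=|f'|$. By (4), $(g-f)''>0$. It remains to study the zeros of
$$(g+f)'=\delta S-s+r'(1-S)-2r\ \ge\ (\delta-s-1)S+(r'-s)(1-S).\tag{6}$$
There are none where $r'\ge s$. In particular there are none if $s\le1$, and Lemma 1 gives the first two assertions.

**Heights.** On the segment through $p$,
$$g+f\cos\theta=y\big(\tfrac\delta2S-s+(1-S)\cos\theta\big).$$
As $(s,\delta)\to(1,2)$, this tends to $y(1-S)(\cos\theta-1)$, which is negative almost everywhere. Hence $h\to\frac12$. Every $\delta>2$ is allowed for suitable $\gamma$, and $h=0$ at $s=-1$. So every height occurs.

**The flap.** Let $s>1$. On $J=0$ we have $(g+f)'=(\delta-2)S-(s-1)$. This gives one hyperbolic orbit, at $S_0=(s-1)/(\delta-2)<1$.

By the symmetry $x\leftrightarrow y$, it remains to treat $J=j>0$. Write $S=j\cosh u$ and $2r=j\sinh u$, so that $r'=\coth u$. Define $0<u_1<u_0$ by $\coth u_0=s$ and $\coth u_1=\delta/2$. By (6), only $u>u_0$ matters. There
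$$(g+f)'\sinh u=jD-L,\qquad D=\tfrac\delta2\sinh2u-\cosh2u,\quad L=s\sinh u-\cosh u.$$
Here $D$ and $L$ are positive multiples of $\sinh(2u-u_1)$ and $\sinh(u-u_0)$. So $\partial_u(g+f)$ is a positive function times $j-\psi(u)$, where
$$\psi=\frac LD=\text{const}\cdot\frac{\sinh(u-u_0)}{\sinh(2u-u_1)}.$$
The critical curve $j=\psi(u)$ lies entirely in $S<1$, because
$$D-L\cosh u=\sinh u\,\big((\delta-s)\cosh u-\sinh u\big)>0.$$
It tends to $p$ as $u\to u_0$, and to $(j,S)=(0,S_0)$ as $u\to\infty$. Since $\sinh(2u-u_1)>2\sinh(u-u_0)$,
$$(\log\psi)_{uu}=\frac4{\sinh^2(2u-u_1)}-\frac1{\sinh^2(u-u_0)}<0.$$
Thus $\psi$ has exactly one critical point $u_*$, a non-degenerate maximum.

By Lemma 1(a), the orbits with $u<u_*$ are elliptic and those with $u>u_*$ are hyperbolic. At $u_*$, in the coordinates $(j,u,\theta)$,
$$H_{uu}=H_{u\theta}=H_{j\theta}=0,\qquad H_{\theta\theta}\,H_{uuu}\,H_{uj}\ne0.$$
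So the reduced Hessian has rank one, the cubic term along its kernel is nonzero, and the Hessian in $(j,u,\theta)$ has rank three. This is the definition of a parabolic orbit [BGK]. The system is therefore hypersemitoric.

There are exactly two parabolic values, over $j=\pm\psi(u_*)$. One hyperbolic arc joins them, and an elliptic arc joins each of them to $F_t(p)$. The elliptic arcs lie above the hyperbolic arc, since $g+f$ decreases between the two critical points. So the three arcs bound a curved triangle.

None of these values is the minimum of $H$ on its level, since $f>0$ in the interior and $g'(p)<0$. None is the maximum, since for $S<1$
$$2\big(g|_{S=1}-g-f\big)=(1-S)\big(\tfrac\delta2(1+S)-s-2r\big)>0.$$
The triangle therefore lies in the interior of the image of $F_t$. It is the unique triangular flap. ∎

## 5. Type (3)

Type (3c) with $k=1$ is a reflection of type (3a). So we assume $\alpha\ge0$ when $k=1$. For $k\ge2$, the family (5) is that of [LP, §9], up to a constant and the exchange of $z_2$ and $z_4$.

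**Proposition 2.** *On the trapezoid, let $\delta\ge(\kappa+1)c/(\kappa\beta)$. Then (5) is a half-semitoric transition family. It is of toric type for $t<t^-$ and of type (3) for $t^-<t<t^+$.*

*Proof.* Rescale so that $\beta=1$. Then $\lambda\ge2\kappa+2$ and $A\ge\kappa/2\geq 1$. Let $s\le1$. We check the conditions of Lemma 1 away from $p$.

At the other special points, $S\ge A$ and so $g'\ge5$. Also $|f'|\le1$ there: it equals $1$ for $k=1$, is at most $2r/A$ for $k=2$, and vanishes for $k\ge3$.

In the interior put $\mu=1/x+1/y$, $v=1/\ell_4$ and $w=k^2/\ell_3$. Then
$$\frac{2r'}r=\mu\ge\frac{\kappa+2}S,\qquad\frac{2b'}b=-(v+w),\qquad\frac{4b''}b=(v+w)^2-2v^2-\frac{2w^2}k.\tag{7}$$
The inequality follows from $\mu S=\kappa+x/y+(\kappa-1)y/x$. Both factors of $b$ lie in $[0,1]$ and are at least $1-S$, by Bernoulli's inequality and $A\ge\kappa/2$. Hence $b\ge1-2S$.

*At a zero of $(g-f)'$* we have $f'=\lambda S-s$. Suppose $f'\le0$. Then $S\le1/\lambda\le\frac16$, so
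$$v+w\le2+4\kappa<4\lambda\le\mu.$$
This gives $f'>0$, a contradiction. Thus $f'>0$, that is, $v+w<\mu$. By (4) and (7),
$$4f''/f\le(v+w)(v+w-2\mu)<0,$$
so $(g-f)''>0$.

*At a zero of $(g+f)'$* we have
$$r|b'|=\lambda S-s+r'b\ge(\lambda-2)S.$$
We claim that $b''\le0$ there. For $k=1$ this always holds, since $4b''/b=-(v-w)^2$. For $k\ge2$, the inequality $S\ge2r$ gives $b(v+w)=2|b'|\ge8k$, while $bw\le k^2/A\le2k$. Hence $w\le v/3$, and $b''<0$ by (7). Now (4) gives
$$f''\le-\mu r|b'|\le-(\kappa+2)(\lambda-2)<-\kappa\lambda=-g''.$$

So every singular point other than $p$ is elliptic for $t\le t^+$. Lemma 1(d) identifies the polygon. ∎

### All heights

The conditions of Lemma 1 do not depend on how the segments are parametrised, but the area (3) does. Let $\Pi=\ell_1\ell_2\ell_3\ell_4$ and
$$\phi(x,y)=(x-\varepsilon\Pi,\ y-\varepsilon\Pi),\qquad\varepsilon=(k+3)^{-1}(A+\beta)^{-3}.$$
Then $\varepsilon\sum_i|\ell_i'|\,\Pi/\ell_i<1$ on $P$. So $\phi$ restricts to an increasing diffeomorphism of each segment. It fixes the endpoints and moves every other point strictly down.

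Moreover, $(\ell_i\circ\phi)/\ell_i=1-\varepsilon\ell_i'\,\Pi/\ell_i$ is a positive polynomial on $P$. Hence $(f\circ\phi^N)/f$ is smooth and positive for every iterate $\phi^N$, and we may define
$$H_t^N=\big((1-2t)S+2\gamma\delta tS^2\big)\circ\phi^N+2\gamma t\,\frac{f\circ\phi^N}f\operatorname{Re}W.$$

This replaces $(g,f)$ by $(g\circ\phi^N,f\circ\phi^N)$. Non-degenerate maxima and minima along segments are preserved. At each special point, $g'$ and $|f'|$ are multiplied by the same positive number. At $t=0$ the system is still of toric type. So Proposition 2 holds for $H_t^N$ too, and $h=0$ at $s=-1$.

On the open segment through $p$ we have $\phi^N\to p$ pointwise, and
$$g+f\cos\theta-g(p)=y\,(\cos\theta-s+O(y)).$$
For fixed $|s|<1$, dominated convergence in (3) gives
$$h\longrightarrow\rho(\beta)\Big(1-\frac{\arccos s}\pi\Big)\qquad(N\to\infty).$$
Given $h_0\in(0,\rho(\beta))$, choose $s$ near $1$ and then $N$ so that $h>h_0$. By continuity, $H_t^N$ has height exactly $h_0$ for some $t\in(t^-,t^+)$.

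## 6. A transition family for type (3a)

Let $\alpha>0$. By (4), the function $f_0=r\sqrt{\ell_4/\beta}$ has $f_0''<0$. Let $\chi(J)=e^{-1/(J-\alpha/2)}$ for $J>\alpha/2$, and $\chi(J)=0$ otherwise. Since $\ell_3=\alpha-J+k\ell_4$, we have $\ell_3+\chi(J)>0$ on $P$. In (2) take
$$f=f_0\Big(\frac{\ell_3}{\ell_3+\chi(J)}\Big)^{k/2},\qquad g=(CJ-s)\,y,\qquad s=4t-2,$$
where $C$ satisfies $C\alpha/2-2>\max_P\sqrt{|(f^2)''|/2}$. Note that $g'=CJ-s$ and $g''=0$.

Where $J\le\alpha/2$, we have $f''=f_0''<0$, and $p$ is the only special point. Where $J\ge\alpha/2$, the choice of $C$ gives $g'>|f'|$ at the special points. At a zero of $(g\pm f)'$ in this region it also gives
$$ff''=\tfrac12(f^2)''-g'^2<0.$$
So for every $t$, all singular points other than $p$ are elliptic.

On the segment through $p$ we have $H=f_0\cos\theta-sy$, with $f_0\le y$. Thus $p$ is the minimum for $s\le-1$, is focus-focus for $|s|<1$, and is the maximum for $s\ge1$. By Lemma 1, this is a semitoric transition family of type (3a). Its height runs from $0$ to $\beta$.

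*Remark.* The list in [LP, Theorem 1.8] includes the non-minimal case $n=1$. For it, take $k=0$, $f=f_0$ and $C=0$. Then $E$ corresponds to a fixed sphere, on which the critical points of $H$ are non-degenerate extrema. These are elliptic-elliptic, and the other points of the sphere are elliptic-regular. The rest of the argument is unchanged.

## 7. Type (2), and the proof of Theorem C

Take $k=1$ and $\alpha\ge0$, so that $P=[0,A]\times[0,\beta]$. Let $f=rb$. Then $|f'|=1$ at $p$ and at $q$, and $b''\le0$. With $\mu,v,w$ as in Section 5, inequality (4) and the AM–GM inequality give
$$f''\le-\tfrac12f\mu(v+w)\le-\frac{2f}{\sqrt\Pi}=-\frac2{\sqrt{A\beta}}.$$
With $S=x+y$, put
$$g=-\frac s2S+\frac{s-\tau}{4(A+\beta)}S^2.$$
Then $g'(p)=-s$, $g'(q)=-\tau$ and $|g''|\le|s-\tau|/\sqrt{A\beta}$. For $|s-\tau|\le2$, the function $g-f$ is therefore convex and $g+f$ is concave. For $|s-\tau|<2$ their second derivatives do not vanish, so all singular points other than $p,q$ are elliptic. For $|s|,|\tau|<1$ the system has type (2).

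By convexity and concavity, $p$ is the minimum on its level for $s\le-1$ and the maximum for $s\ge1$. Likewise, $q$ is the maximum for $\tau=-1$ and the minimum for $\tau=1$. The heights are thus continuous functions on $[-1,1]^2$ with
$$h_p|_{s=-1}=0,\qquad h_p|_{s=1}=\beta,\qquad h_q|_{\tau=-1}=\beta,\qquad h_q|_{\tau=1}=0.$$
By the Poincaré–Miranda theorem (the intermediate value theorem on a square), every pair in $(0,\beta)^2$ is attained. This necessarily happens in the open square.

Now fix that value of $\tau$, and let $s$ run linearly over $[-1-\eta,1+\eta]$, where $0<\eta<1-|\tau|$. This is a semitoric transition family through the prescribed marked polygon.

**Proof of Theorem C.** Sections 4–7 give families of the required kinds in which the prescribed polygon occurs at some time in $(t^-,t^+)$. A reparametrisation of $[0,1]$ moves this time to $\frac12$. Changing the signs of $J$ and $H_t$ gives the reflections. Finally, restrict to $[0,t_1]$ with $\frac12<t_1<t^+$ and reparametrise again. The result is a semitoric family. ∎

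## 8. Why the bound on $\delta$ must be corrected

In our notation, the hypothesis on $\delta$ in [LP, §9] reads
$$\lambda>\max\Big(\frac k{\gamma cA},\ \frac1{k\beta}+\frac kA\Big).$$
Take $\beta=1$, $|\alpha|<1$, $\gamma=k/(4c)$ and $\lambda=2$. The hypothesis holds for large $k$. Let $t=\frac12$, so that $s=0$.

At $(x,y)=(2,2/k)$, as $k\to\infty$, we have $S\to4$, $b\to e^{-2}$, $\mu\sim k/2$, $v\to1$ and $w\sim k$. Hence
$$(g+f)'=2S+\tfrac12rb\,(\mu-v-w)\sim-\tfrac12e^{-2}\sqrt k<0.$$
The segment through this point ends on $E$, where $(g+f)'=2A>0$. So $g+f$ has an interior local minimum. There $H_{yy}\ge0>H_{\theta\theta}$, so this singular orbit is not elliptic and the system is not semitoric. This applies to all three subtypes. It affects only the constant, as Proposition 2 shows.
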